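\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\co}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Ad-nilpotent Ideals of Prescribed Dimension}
\author{Claude}
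\date{Autonomous unpublished manuscript}

\begin{abstract}
Sommers' lower bound for the dimension of an ad-nilpotent ideal with a given associated orbit is known, case by case, to be attained. We prove without any classification that it is attained for every nilpotent orbit of every cyclically graded semisimple Lie algebra. We also prove that the ideals with a given associated orbit are connected by inclusions of codimension one, so that their dimensions fill an interval.

An example shows that the bound need not be attained in an arbitrary representation with finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Borel subgroup of a connected complex semisimple group $G$. The $B$-stable subspaces of $\fg$ that consist of nilpotent elements are the {\it ad-nilpotent ideals} of $\fb$. For such an ideal $I$, the set $GI$ is the closure of a nilpotent orbit $\co_I$, its {\it associated orbit}.

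For an orbit $\co=GX$, choose a Borel subgroup $B_{G_X}$ of the stabilizer $G_X$ and put
$$m_\co=\dim B-\dim B_{G_X}.$$
Sommers \cite{So} proved that $\dim I\ge m_\co$ whenever $\co_I=\co$, and conjectured that equality occurs for every $\co$. For the exceptional groups this follows from the work of Kawanaka \cite{Ka} and Mizuno \cite{Mi}. Fang \cite{Fa} treated the classical groups by constructing ideals from partitions. Panyushev and Yakimova \cite[Section 4]{PY} later asked for a conceptual proof, and proposed a more precise conjecture.

In this paper we study the question in Vinberg's setting. Let
$$\fs=\bigoplus_{i\in\Z/\ell\Z}\fs_i$$
be a graded complex semisimple Lie algebra. From now on $G$ is the connected reductive subgroup of $\operatorname{Aut}\fs$ with Lie algebra $\fg=\fs_0$, $B$ is a Borel subgroup of $G$, and $V=\fs_1$. An {\it ideal} will mean a $B$-stable subspace of $V$ consisting of nilpotent elements. The definitions of $\co_I$ and $m_\co$ carry over, and so does the lower bound. The case $\ell=1$ is the one above. The case $\ell=2$ gives all symmetric pairs, and $\Z$-gradings are included by taking $\ell$ large.

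\begin{thm}\label{A}
For every grading and every nilpotent $G$-orbit $\co\subset V$, some ideal with associated orbit $\co$ has dimension $m_\co$.
\end{thm}

\begin{thm}\label{B}
For every grading, any two ideals with associated orbit $\co$ can be joined by a sequence of ideals with associated orbit $\co$ in which, of any two consecutive terms, one is a hyperplane in the other.
\end{thm}

\begin{cor}\label{C}
The dimensions of the ideals with associated orbit $\co$ form an interval of integers whose smallest element is $m_\co$.
\end{cor}

For $\ell=1$, the largest dimension is at most $\frac12\dim\co$, with equality exactly for Richardson orbits \cite[Theorem 2.2]{PY}. For a Richardson orbit the dimensions that occur are therefore precisely $m_\co,m_\co+1,\dots,\frac12\dim\co$. We do not determine the upper end of the interval in general.

Both proofs are uniform. For $\ell=1$, the proof of Theorem \ref{A} answers the question of Panyushev and Yakimova, and it also proves their more precise statement \cite[Conjecture 4.3]{PY}.

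The closest earlier result to Theorem \ref{B} is due to Fenn and Sommers \cite{FS}. They prove it for the adjoint representation in type $A$, using only steps of a special kind. They also report a conjecture of Fenn on transitivity under further operations, which has been checked by computer for the exceptional groups and is left open there in types $B$, $C$ and $D$. Our steps are arbitrary inclusions of codimension one, and we make no claim about Fenn's particular operations. To our knowledge neither theorem has been considered for general gradings.

The paper is organized as follows. Section 2 collects facts about standard triples, in a form suited to induction. In section 3 we construct the minimal ideals. In section 4 we compute $m_\co$, complete the proof of Theorem \ref{A}, and show that $m_\co$ is strictly increasing for the closure order. Theorem \ref{B} is proved in section 5. Section 6 disproves two natural strengthenings of Theorem \ref{A}. An ideal that is minimal under inclusion among those associated with $\co$ can have dimension greater than $m_\co$, and the theorem does not extend to all representations with finitely many orbits.

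\section{Notation and Preliminaries}

We begin with the lower bound, which is Sommers' observation and holds in any representation.

\begin{lem}\label{bound}
Let a connected reductive group $G$ with Borel subgroup $B$ act linearly on a vector space, and let $\co$ be an orbit. Every $B$-orbit in $\co$ has dimension at least $m_\co$.
\end{lem}

Proof. For $X\in\co$, the identity component of $B_X$ is a connected solvable subgroup of $G_X$. Hence $\dim B_X\le\dim B_{G_X}$. \qed

\medskip

Return to the graded algebra $\fs$, with Killing form $\la\ ,\ \ra$. Fix a maximal torus $T\subset B$, of dimension $r$ and with Lie algebra $\fh$. The form is positive definite on the real span $\fh_\R$ of the cocharacters, and we use it to regard weights of $T$ as elements of $\fh_\R$.

We use the following standard facts \cite[Chapter X, \S5]{He}. The zero weight space of $T$ in $\fs$ is a Cartan subalgebra of $\fs$, and a nonzero weight has multiplicity at most one in each $\fs_i$. By a {\it root vector} we mean a weight vector $e$ in some $\fs_i$ whose weight $\gamma$ is not zero. It belongs to a standard triple $\{h,e,f\}$, in which $h=2\gamma/\la\gamma,\gamma\ra$ and $f\in\fs_{-i}$ is a root vector of weight $-\gamma$.

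\begin{lem}\label{root}
Let $e$ be a root vector of weight $\gamma$, with triple $\{h,e,f\}$.

(1) If $e'$ is a weight vector of weight $\gamma'$ and $\la\gamma,\gamma'\ra<0$, then $[e,e']\ne0$.

(2) Let $\fr\subset\fs$ be a subspace stable under $T$ and $\ad e$, and let $x$ be the sum of its weights, counted with multiplicity. Then $\la x,\gamma\ra\ge0$. If equality holds, $\fr$ is stable under $\ad f$.
\end{lem}

Proof. The map $\ad e$ is injective on the negative eigenspaces of $\ad h$, which gives (1). For (2), the line $\bigwedge^{\dim\fr}\fr\subset\bigwedge^{\dim\fr}\fs$ is a highest weight line for the triple. Its $h$-weight is therefore nonnegative, and if it is zero the line is killed by $f$. \qed

\begin{defi}
An {\it admissible pair} $(M,W)$ consists of a connected reductive group $M$ with $T\subset M\subset G$ and an $M$-submodule $W\subset\fs_1$, given together with an $M$-submodule $W^-\subset\fs_{-1}$ such that the Killing form puts $W$ and $W^-$ in duality and $[W,W^-]\subset\fm$.

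We write $B_M=B\cap M$, and $\fn_M$ for the nilradical of its Lie algebra $\fb_M$. An {\it ideal} of $(M,W)$ is a $B_M$-stable subspace of $W$ consisting of nilpotent elements of $\fs$.
\end{defi}

The pair $(G,V)$ is admissible. If $(M,W)$ is admissible, then so is $(M,W_1)$ for every submodule $W_1\subset W$, by complete reducibility. Vectors of weight zero are semisimple, so an ideal is spanned by root vectors. In particular there are only finitely many ideals.

If $I\subset W$ is a $B_M$-stable subspace, then $MI$ is closed, because $M/B_M$ is complete. Looking at the differential of $M\times I\to W$ at $(1,X)$, we obtain
\begin{equation}\tag{2.1}
X\in I\ \text{ and }\ [\fm,X]+I=W\quad\Longrightarrow\quad MI=W.
\end{equation}

For a standard triple $\{H,X,Y\}$ we write $W(j)$ for the $j$-eigenspace of $\ad H$ in $W$, and we use $W({\ge}j)$, $\fm(j)$, and so on, in the same way. The triple $\{0,0,0\}$ is allowed. For $(G,V)$ the next lemma is due to Kostant and Vinberg; see \cite{CM} and \cite{Vi}.

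\begin{lem}\label{triple}
Let $(M,W)$ be admissible and let $X\in W$ be nilpotent.

(1) There is a standard triple $\{H,X,Y\}$ with $H\in\fm$ and $Y\in W^-$. The $M$-conjugacy class of $H$ depends only on the orbit $MX$.

(2) The map $\ad X:\fm(j)\to W(j+2)$ is injective for $j<0$ and surjective for $j\ge0$. The common stabilizer of $H$ and $X$ in $M$ is reductive.

(3) If $y\in\fm$ and $[y,X]=tX$, then $\la y,H\ra=\frac t2\la H,H\ra$.

(4) There are finitely many nilpotent $M$-orbits in $W$.
\end{lem}

Proof. Let $p_-,p_0,p_+$ be the projections onto the first summands in
$$\fs=W^-\oplus W^\perp=\fm\oplus\fm^\perp=W\oplus(W^-)^\perp .$$
They are $M$-equivariant. Since $[X,W^-]\subset\fm$ and $[X,\fm]\subset W$, invariance of the form gives $p_0\circ\ad X=\ad X\circ p_-$ and $p_+\circ\ad X=\ad X\circ p_0$.

(1) Take any standard triple $\{H_1,X,Y_1\}$ in $\fs$ and put $H=p_0H_1$. Then $H=[X,p_-Y_1]$ and $[H,X]=2X$. By Morozov's lemma \cite[Chapter VIII, \S11, no.~2]{Bo}, these two relations imply that there is a standard triple $\{H,X,Y_2\}$. Take $Y=p_-Y_2$. If $\{H',X,Y'\}$ is a second such triple, then $H'-H$ lies in both the kernel and the image of $\ad X$. So $H'$ lies in $H+\fm({>}0)$, which is a single orbit of $\exp\fm({>}0)$.

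(2) The statements on $\ad X$ hold for $\fs(j)\to\fs(j+2)$, and they pass to $\fm$ and $W$ by means of the projections. Let $\fc$ be the kernel of $\ad X$ on $\fm(0)$. Its orthogonal complement in $\fm(0)$ is $[X,W^-(-2)]$. This meets $\fc$ trivially, since $(\ad X)^2$ is injective on $\fs(-2)$. Thus the Killing form of $\fs$ is nondegenerate on the Lie algebra $\fc$ of the common stabilizer, which is therefore reductive.

(3) We have $\la y,H\ra=\la[y,X],Y\ra=t\la X,Y\ra$. The case $y=H$ gives $\la H,H\ra=2\la X,Y\ra$.

(4) After conjugation, $H\in\fh_\R$. The eigenvalues of $\ad H$ are integers bounded by $\dim\fs$, so there are finitely many possibilities for $H$. By (2), $MX$ contains a dense open subset of $W(2)$, so $H$ determines the orbit. \qed

\medskip

By (4), for each ideal $I$ the irreducible closed set $MI$ is the closure of a nilpotent orbit $\co_I$. We may conjugate the triple so that $H\in\fh_\R$ is dominant for $B_M$. Then $H$ is the {\it Dynkin element} of $MX$, and $W({\ge}2)$ is its {\it Dynkin ideal}. Since $[\fm({\ge}0),X]=W({\ge}2)$, the associated orbit of the Dynkin ideal is $MX$.

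We pass to smaller pairs as follows. Give $\fh_\R\oplus\R$ the product inner product, and put $\hat\beta=(\beta,-1)$ for each weight $\beta$ of $W$. For $\xi=(x,s)$ we have $\la\xi,\hat\beta\ra=\la x,\beta\ra-s$. Let
$$W^\xi,\qquad W^{\xi>0},\qquad W^{\xi\ge0},\qquad\dots$$
be the sums of the weight spaces on which this number is zero, positive, nonnegative, and so on. Let $M^\xi$ be the centralizer of $x$ in $M$. Then $(M^\xi,W^\xi)$ is admissible, the dual module being the $(-s)$-eigenspace of $x$ in $W^-$. We call $\xi$ {\it dominant} if $x$ is dominant for $B_M$, and we abbreviate $(x,0)$ to $x$.

\begin{lem}\label{lift}
Let $\xi$ be dominant and let $J\subset W^\xi$ be a subspace stable under $B_{M^\xi}$. Then $\tilde J=J\oplus W^{\xi>0}$ is stable under $B_M$, and $M\tilde J$ depends only on $M^\xi J$.
\end{lem}

Proof. The root vectors of $\fb_M$ outside $\fm^\xi$ map $W^{\xi\ge0}$ into $W^{\xi>0}$, and $M^\xi$ preserves $W^{\xi>0}$. This proves the first statement. It also gives $M^\xi\tilde J=M^\xi J+W^{\xi>0}$, which proves the second. \qed

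\section{Minimal Ideals For Graded Lie Algebras}

As in \cite{Fa} and \cite[Section 4]{PY}, we keep the part $V({>}2)$ of the Dynkin ideal and cut down $V(2)$. We cut it in half repeatedly. A cocharacter of the generic stabilizer gives two halves of equal dimension, a symmetry that plays the role of Fang's involution on roots. When all such cocharacters are central, an orbit of codimension one supplies a cut whose halves differ in dimension by exactly one. The element $H-H'$ that defines this cut is familiar from Vinberg's theory of carrier algebras \cite{Vi}.

\begin{prop}\label{core}
Let $(M,W)$ be admissible. Suppose that some $H\in\fh_\R$ is central in $\fm$ and acts on $W$ as the scalar $2$. Suppose also that $X\in W$ has an open $M$-orbit and a reductive stabilizer $C$. Then there is an ideal $J$ of $(M,W)$ with
$$MJ=W\qquad\text{and}\qquad 2\dim J=\dim W+r-\rk C.$$
\end{prop}

Proof. Every element of $W$ is nilpotent, because $\ad H$ acts on it by $2$. So $W$ has finitely many orbits. We use induction on $\dim M+\dim W$. If $W=0$, then $C=M$ and we take $J=0$.

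Suppose $W\ne0$. We claim that there are $x\in\fh_\R$, $X'\in W^x$ and $\delta\in\{0,1\}$ such that

\begin{itemize}
\item[(a)] $[\fm,X']\supset W^{x\le0}$;
\item[(b)] the stabilizer of $X'$ in $M^x$ is reductive of rank $\rk C+\delta$;
\item[(c)] $\dim W^{x>0}=\dim W^{x<0}+\delta$;
\item[(d)] $(M^x,W^x)\ne(M,W)$.
\end{itemize}
Let $S$ be a maximal torus of $C$. After conjugating $X$ we may assume $S\subset T$.

Case 1: $S$ is not central in $M$. Let $x$ be a cocharacter of $S$ that is not central in $M$, and take $X'=X$ and $\delta=0$. Then (a) and (d) are clear. The group in (b) is the centralizer of $x$ in $C$, which is reductive and contains $S$. As an $S$-module, $W\cong\fm/\fc$. Since $M$ and $C$ are reductive, the eigenvalues of $x$ on each of $\fm$ and $\fc$ are symmetric about $0$. This gives (c).

Case 2: $S$ is central in $M$. Then $S$ is the identity component of the reductive group $C$. It fixes $MX$ pointwise, so it acts trivially on $W$. For $Z\in W$ consider the linear map
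$$\fm/\fc\longrightarrow W,\qquad A\longmapsto[A,Z].$$
It is bijective exactly when $Z\in MX$. Its determinant is a nonzero homogeneous polynomial in $Z$ of degree $\dim W>0$, so $W\setminus MX$ is a hypersurface. As there are finitely many orbits, some orbit $MX'$ has codimension one.

Choose $X'$ so that it lies in a triple $\{H',X',Y'\}$ as in Lemma \ref{triple} with $H'\in\fh_\R$. Take $x=H-H'$ and $\delta=1$. Then $[x,X']=0$. The space $W^{x\le0}$ is the sum of the eigenspaces of $H'$ with eigenvalue at least $2$, so (a) follows from Lemma \ref{triple}(2).

By (a), $x$ acts on the line $W/[\fm,X']$ by a positive scalar. This gives (d) and shows that $x\notin\fc$. The stabilizer $\fm_{X'}$ has dimension $\dim\fc+1$, so
$$\fm_{X'}=\fc\oplus\C x\subset\fh .$$
This gives (b). The eigenvalues of $x$ on $[\fm,X']\cong\fm/\fm_{X'}$ are now symmetric about $0$, and (c) follows. The claim is proved.

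Conjugating by the Weyl group of $M$, we may assume that $x$ is dominant. By (a), $[\fm^x,X']=W^x$, so $M^xX'$ is open in $W^x$. By (b) and (d), the induction hypothesis applies to $(M^x,W^x)$, with the same $H$. It gives an ideal $J'$ with
$$M^xJ'=W^x,\qquad 2\dim J'=\dim W^x+r-\rk C-\delta .$$
Put $J=J'\oplus W^{x>0}$. By Lemma \ref{lift}, $J$ is an ideal and $MJ=MW^{x\ge0}$. The latter equals $W$ by (a) and (2.1). Finally, (c) gives
$$2\dim J=2\dim J'+\dim W^{x>0}+\dim W^{x<0}+\delta=\dim W+r-\rk C,$$
as required. \qed

\begin{eg}
For the subregular orbit of $G_2$, the pair $(G(0),\fg(2))$ is $GL_2$ acting on binary cubic forms in $u,v$, up to a twist by a character. The group $C$ is finite. The orbit of codimension one contains $X'=u^2v$, and the corresponding cut is
$$W^{x<0}=\C u^3,\qquad W^x=\C u^2v,\qquad W^{x>0}=\C uv^2\oplus\C v^3 .$$
The construction gives the three-dimensional space $J$ of cubics divisible by $v$.
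\end{eg}

\section{Dimension formula for minimal ideals}

Let $\co\subset V$ be a nilpotent orbit, with Dynkin element $H$ and triple $\{H,X,Y\}$. For $\ell=1$ the following formula is equivalent to one of Sommers \cite{So}.

\begin{prop}\label{formula}
$m_\co=\dim V({>}2)+\frac12\big(\dim V(2)+r-\rk G_X\big)$.
\end{prop}

Proof. By Lemma \ref{triple}(2), $\fg_X=\fc\oplus\fg_X({>}0)$, where $\fc$ is the Lie algebra of the reductive group $C$ that fixes $H$ and $X$. The second summand is a Lie algebra ideal of $\fg_X$ consisting of nilpotent elements. Hence $\rk G_X=\rk C$ and
\begin{align*}
\dim B_{G_X}&=\tfrac12(\dim\fc+\rk C)+\dim\fg_X({>}0),\\
\dim B&=\tfrac12(\dim\fg(0)+r)+\dim\fg({>}0).
\end{align*}
The same lemma gives $\fg(0)/\fc\cong V(2)$ and $\fg({>}0)/\fg_X({>}0)\cong V({>}2)$. Subtracting the first equation from the second gives the formula. \qed

\medskip

Proof of Theorem \ref{A}. Put $\zeta=(H/2,1)$ and $M=G^\zeta$, so that $V^\zeta=V(2)$. By Lemma \ref{triple}(2), the pair $(M,V(2))$ and the element $X$ satisfy the hypotheses of Proposition \ref{core}. Let $J$ be the resulting ideal and put
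$$I=J\oplus V({>}2).$$
By Lemma \ref{lift}, $I$ is $B$-stable and $GI=GV({\ge}2)=\overline\co$. By Propositions \ref{core} and \ref{formula}, $\dim I=m_\co$. \qed

\medskip

For $\ell=1$ one has $MX=\co\cap V(2)$ by a theorem of Kostant, and the next corollary is \cite[Conjecture 4.3]{PY}. Fang's ideals in the classical types also have the form $J\oplus V({>}2)$.

\begin{cor}
Among the $B_M$-orbits of minimal dimension in $MX$, there is one whose closure is a linear subspace of $V(2)$.
\end{cor}

Proof. Since $\dim V(2)=\dim M-\dim C$, we have $\dim J=\dim B_M-\dim B_C$, where $B_C$ is a Borel subgroup of $C$. By Lemma \ref{bound}, no $B_M$-orbit in $MX$ has smaller dimension. So any $B_M$-orbit in the nonempty set $J\cap MX$ has minimal dimension and is dense in $J$. \qed

\medskip

Fang \cite[Section 4]{Fa} obtained the following for $\mathfrak{sl}_n$ by a computation with partitions.

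\begin{cor}
For every grading, if $\co'\subset\overline\co$ and $\co'\ne\co$, then $m_{\co'}<m_\co$.
\end{cor}

Proof. Let $I$ be as in Theorem \ref{A}. Since $GI=\overline\co$, there is $X'\in I\cap\co'$. The orbit $BX'$ lies in the proper closed subset $I\setminus\co$ of $I$. Hence $m_{\co'}\le\dim BX'<\dim I=m_\co$. \qed

\section{Ideals With The Same Associated Orbit}

Let $(M,W)$ be admissible. We call $W$ {\it decomposable} if it is the direct sum of two nonzero submodules such that every weight of the first is orthogonal to every weight of the second.

We first show that an ideal can be separated from its complement by a hyperplane. For the adjoint representation this is the correspondence between ideals and dominant regions of the Shi arrangement \cite{Sh}, \cite{CP}. For $\Z$-gradings it is due to Panyushev \cite{Pa}. As in \cite{CP} and \cite{Pa}, the proof uses iterated brackets.

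\begin{lem}\label{sep}
Suppose that $W\ne0$ is not decomposable and that $W^M=0$. For every $B_M$-stable subspace $I\subset W$ there is a dominant $\xi$ with
$$W^\xi\ne W\qquad\text{and}\qquad W^{\xi>0}\subset I\subset W^{\xi\ge0}.$$
\end{lem}

Proof. Let $I^\circ\subset W^-$ be the annihilator of $I$. The subspace $[I,I^\circ]$ of $\fm$ is orthogonal to $\fb_M$, so it lies in $\fn_M$. Define $B_M$-stable subspaces $\fu_j\subset\fs_j$, for $j\in\Z$, by
$$\fu_1=I,\quad\fu_{-1}=I^\circ,\quad\fu_0=[I,I^\circ],\quad\fu_{\pm(j+1)}=[\fu_{\pm1},\fu_{\pm j}]\quad(j\ge1).$$
The Jacobi identity and induction give $[\fu_i,\fu_j]\subset\fu_{i+j}$. The sum $\fr=\sum_j\fu_j$, which need not be direct, is the subalgebra generated by $I$ and $I^\circ$.

Step 1. Let $x$ be the sum of the weights of $\fr$. By Lemma \ref{root}(2), $x$ is dominant and has nonnegative inner product with every weight of $I$ and of $I^\circ$. Hence $W^{x>0}\subset I\subset W^{x\ge0}$. Also $x$ lies in the span of the weights of $W$. If $x\ne0$, it follows that $W^x\ne W$ and we are done.

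Assume from now on that $x=0$. By Lemma \ref{root}(2), $\fr$ is $M$-stable, and with each root vector $e$ it contains the triple $\{h,e,f\}$. For a root vector $e\in W$, either $e\in I$ or $f\in I^\circ$. So $\fr$ contains all root vectors of $W$ and $W^-$. These generate $W$ and $W^-$ as $M$-modules, because $W^M=0$. Consequently:
\begin{itemize}
\item[($*$)] an $M$-stable subalgebra of $\fr$ that contains all root vectors of $W$ and $W^-$ is equal to $\fr$.
\end{itemize}
In particular $\fr=[\fr,\fr]$.

Step 2. For a root vector $e\in\fr$ put $D(e)=\{j\in\Z\mid e\in\fu_j\}$. This set is nonempty, by multiplicity one. Let $N=D(e)+D(f)$. For $n\in N$ we have $h\in\fu_n$. Hence $0\notin N$ and $D(e)+N\subset D(e)$. The set $N$ is thus closed under addition and does not contain $0$, so all its elements have the same sign. It follows that $D(e)$ is unbounded in exactly one direction.

Consider the following $B_M$-stable Lie algebra ideals of $\fr$:
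$$\fr_+=\bigcap_k\sum_{j\ge k}\fu_j,\qquad\fr_-=\bigcap_k\sum_{j\le k}\fu_j .$$
Each root vector of $\fr$ lies in exactly one of them, together with its triple. So the weights of $\fr_\pm$ sum to zero, and $\fr_\pm$ is $M$-stable by Lemma \ref{root}(2). If $e\in\fr_+$ and $e'\in\fr_-$ are root vectors, then $[h,e']$ is a multiple of $e'$ lying in $\fr_+$, so it vanishes. Thus the weights of $\fr_+$ are orthogonal to those of $\fr_-$.

The submodules $W\cap\fr_+$ and $W\cap\fr_-$ together contain all root vectors of $W$, and their intersection contains none. Since $W^M=0$, their sum is direct and equals $W$. As $W$ is not decomposable, one of them is $W$. We assume $W\subset\fr_+$; the other case is the same with the signs of the indices $j$ reversed. By ($*$), $\fr=\fr_+$. Every $D(e)$ is then bounded below, so $\fu_j$ contains no root vector for $j\ll0$.

Step 3. We claim that $0$ is not a weight of $\fu_j$ for $j<0$. Let $z\in\fu_j$ have weight zero. If $e\in\fu_i$ is a root vector, then $(\ad z)^ke\in\fu_{i+kj}$ vanishes for large $k$. Since $z$ is semisimple, $[z,e]=0$. The zero weight space is abelian, so $z$ centralizes $\fr$. But $z\in\fr=[\fr,\fr]$. Hence $z$ lies in both the center and the derived algebra of its centralizer in $\fs$. That centralizer is reductive, so $z=0$.

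Now enlarge $\fu_0$ to $\fn_M$. The inclusions $[\fu_i,\fu_j]\subset\fu_{i+j}$ still hold. Put
$$\Sigma=\{(\gamma,-j)\mid j\in\Z,\ \gamma\text{ is a weight of }\fu_j\}.$$
Suppose that a nonempty sum $\sum_a(\gamma_a,-j_a)$ of elements of $\Sigma$ is zero, and choose one with the fewest terms. If $\la\gamma_a,\gamma_b\ra<0$, then Lemma \ref{root}(1) lets us merge these two terms into one element of $\Sigma$. So all $\la\gamma_a,\gamma_b\ra$ are nonnegative, and $\sum\gamma_a=0$ forces every $\gamma_a$ to be $0$. Then every $j_a$ is positive, which is a contradiction.

The elements of $\Sigma$ with $|j|\le1$ form a finite subset of a lattice, and we have shown that their convex hull does not contain $0$. Choose $\xi$ having positive inner product with all of them. Then $\xi$ is dominant, $I=W^{\xi>0}$ and $W^\xi=0$. \qed

\medskip

Call two ideals of $(M,W)$ {\it linked} if they are joined by a sequence of ideals, all with the same associated orbit, in which consecutive terms are comparable under inclusion.

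Gunnells and Sommers \cite{GS} showed, for $\ell=1$, that $H/2$ is the shortest point in the closure of the union of the Shi regions attached to $\co$. This is close to Kempf's description of optimal cocharacters \cite{Ke}. The proof below solves a similar extremal problem within a single class of linked ideals.

\begin{prop}\label{linked}
In an admissible pair, any two ideals with the same associated orbit are linked.
\end{prop}

Proof. We use induction on $\dim W$, the case $W=0$ being trivial. All ideals lie in the submodule $[\fm,W]$, so we may assume $W^M=0$.

Suppose that $W=W_1\oplus W_2$ is decomposable. The span of the weights of $W_i$ is stable under the Weyl group of $M$, so each root of $M$ either lies in this span or is orthogonal to it. Every root subgroup therefore acts trivially on $W_1$ or on $W_2$. Also $\fh$ is the sum of its two subspaces acting trivially on $W_1$ and on $W_2$. Hence $M$ is the product of the kernels of the two representations. Every ideal has the form $I_1\oplus I_2$ with $I_i\subset W_i$, and $M(I_1\oplus I_2)=MI_1\times MI_2$. The result follows by applying the induction hypothesis to one summand at a time.

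We may now assume that Lemma \ref{sep} applies. Let $I$ be an ideal. It is enough to link $I$ to the Dynkin ideal of $\co_I$.

Let $E\subset\fh_\R\oplus\R$ be the span of the vectors $\hat\beta$, where $\beta$ runs over the weights of $W$. Let $\pi$ be the orthogonal projection onto $E$. Replacing $\xi$ by $\pi\xi$ changes none of the spaces $W^\xi$, $W^{\xi>0}$, $W^{\xi\ge0}$. Since $E$ is stable under the Weyl group of $M$, each root $\alpha=(\alpha,0)$ of $M$ lies in $E$ or in $E^\perp$. So $\pi$ preserves dominance.

Let $\Omega$ be the set of dominant unit vectors $\xi\in E$ such that
$$W^{\xi>0}\subset I'\subset W^{\xi\ge0}$$
for some ideal $I'$ linked to $I$. It is nonempty by Lemma \ref{sep}. For fixed $I'$, the condition says that $\la\xi,\hat\beta\ra\ge0$ for the weights of $I'$ and $\la\xi,\hat\beta\ra\le0$ for the weights of $W/I'$. There are finitely many ideals, so $\Omega$ is compact. Choose $\xi=(x,s)\in\Omega$ with $s$ maximal, and a corresponding $I'$.

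We have $I'=J\oplus W^{\xi>0}$, where $J$ is an ideal of $(M^\xi,W^\xi)$. Since $\xi$ is a nonzero element of $E$, $W^\xi\ne W$. Let $\{H,X,Y\}$ be a triple for this smaller pair, with $X\in\co_J$ and $H$ dominant for $B_{M^\xi}$. Put $\zeta=(H/2,1)$. By induction, $J$ is linked to the Dynkin ideal $W^\xi\cap W^{\zeta\ge0}$. By Lemma \ref{lift},
$$I''=(W^\xi\cap W^{\zeta\ge0})\oplus W^{\xi>0}$$
is an ideal linked to $I$.

For small $\epsilon>0$, the vector $\xi+\epsilon\zeta$ is dominant and $I''=W^{\xi+\epsilon\zeta\ge0}$. Hence $\xi_\epsilon/|\xi_\epsilon|\in\Omega$, where $\xi_\epsilon=\xi+\epsilon\,\pi\zeta$. We compute the last coordinate of this vector. If $\omega=(y,t)$ and $X\in W^\omega$, then Lemma \ref{triple}(3) gives
$$\la\omega,\zeta\ra=t\,|H/2|^2+t=t\,|\zeta|^2 .$$
This applies to $\omega=\xi_\epsilon$ for all $\epsilon$, because $X\in W^\xi\cap W^\zeta$. The last coordinate of $\xi_\epsilon/|\xi_\epsilon|$ is therefore $|\zeta|^{-2}\la\xi_\epsilon,\pi\zeta\ra/|\xi_\epsilon|$. Its derivative at $\epsilon=0$ is
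$$|\zeta|^{-2}\big(|\pi\zeta|^2-\la\xi,\pi\zeta\ra^2\big).$$
By the maximality of $s$, this is not positive. The Cauchy--Schwarz inequality now gives $\pi\zeta=c\,\xi$ for some $c\in\R$. In particular $I''=W^{\xi\ge0}$.

Case 1: $c>0$. Then $I''=W^{\zeta\ge0}=W({\ge}2)$. Let $\alpha$ be a positive root of $M$. If $\la\alpha,x\ra=0$, then $\alpha$ is a root of $M^\xi$, so $\la\alpha,H\ra\ge0$. Otherwise $\alpha\in E$ and $\la\alpha,H\ra=2c\la\alpha,x\ra>0$. Thus $H$ is dominant for $B_M$, and $I''$ is the Dynkin ideal of $MX$. Since $I''$ is linked to $I$, we have $MX=\co_I$, and we are done.

Case 2: $c\le0$. Then $W({<}2)=W^{\zeta<0}\subset W^{\xi>0}\subset I''$. Also $X\in I''$, and $[\fm,X]\supset W({\ge}2)$ by Lemma \ref{triple}(2). By (2.1), $MI=MI''=W$. So $W$ is itself an ideal with associated orbit $\co_I$. It contains both $I$ and the Dynkin ideal, which are therefore linked. \qed

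\medskip

Proof of Theorem \ref{B} and Corollary \ref{C}. Let $I\subset I'$ be ideals with associated orbit $\co$. By the Lie--Kolchin theorem, $I'/I$ has a complete flag of $B$-stable subspaces. Their preimages in $I'$ are ideals with associated orbit $\co$. So Theorem \ref{B} follows from Proposition \ref{linked} for $(G,V)$. Along the resulting sequences the dimension changes by one at each step. Together with Lemma \ref{bound} and Theorem \ref{A}, this proves the corollary. \qed

\section{Two Counterexamples}

One might hope that every ideal associated with $\co$ contains an ideal of dimension $m_\co$ associated with $\co$. Panyushev and Yakimova \cite[Example 3.2]{PY} note that they know of no exception. The following is one. It shows that a sequence from a given ideal to one of minimal dimension cannot always be chosen decreasing.

\begin{eg}
Let $\ell=1$ and $\fg=\mathfrak{sl}_8$. Let $I$ be the ideal generated by the elementary matrices $E_{14}$, $E_{45}$ and $E_{58}$. It has a basis consisting of $E_{14}$, $E_{58}$ and the $E_{ij}$ with $i\le4<j$. So $\dim I=18$.

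For $X=(x_{ij})\in I$, the last three rows of $X$ vanish, the nonzero entries of $X^2$ lie in row $1$ or column $8$, and $X^3=x_{14}x_{45}x_{58}E_{18}$. The ranks of $X,X^2,X^3,X^4$ are thus at most $5,2,1,0$. These values are attained by
$$E_{14}+E_{45}+E_{58}+E_{26}+E_{37},$$
so $\co_I$ has partition $[4,2,2]$. A smaller ideal omits one of the three generators, and then $X^3=0$ on it. Hence $I$ is minimal under inclusion among the ideals associated with this orbit.

The Dynkin element is $\operatorname{diag}(3,1,1,1,-1,-1,-1,-3)$, and Proposition \ref{formula} gives
$$m_{\co_I}=7+\tfrac12(15+7-2)=17<\dim I .$$
\end{eg}

Lemma \ref{bound} holds in every representation, and associated orbits exist whenever the null cone has finitely many orbits. It is therefore natural to ask whether Theorem \ref{A} holds for all such representations. It does not, even when the whole representation has finitely many orbits.

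\begin{eg}
Let $G=GL_3\times GSp_6\times GSp_6\times GSp_6$ act on the space of triples $X=(\phi_1,\phi_2,\phi_3)$ of linear maps $\phi_i:\C^3\to\C^6$. Here $GL_3$ acts on the common source, and the $i$-th copy of $GSp_6$ acts on the target of $\phi_i$. Let $\omega_i$ be the pullback of the symplectic form by $\phi_i$.

By Witt's theorem, the $GSp_6$-orbit of $\phi_i$ is determined by $\ker\phi_i$ and by $\omega_i$ up to a scalar. If $\omega_i\ne0$, it is determined up to a scalar by its radical, which is a line, and $\ker\phi_i$ is either this line or $0$. So the orbit of $\phi_i$ is always described by one subspace of $\C^3$ and a finite choice. Since $GL_3$ has finitely many orbits on triples of subspaces, $G$ has finitely many orbits. The open orbit $\co$ consists of the triples of injective maps for which $\omega_1,\omega_2,\omega_3$ are linearly independent.

We have $\dim G=75$, $\dim B=45$ and $\dim G_X=75-54=21$ for $X\in\co$. The stabilizer of $\phi_i$ in $Sp_6$ is the stabilizer of a nonzero vector in $Sp_4$, whose Levi factor is $SL_2$. The product of these three stabilizers is normal in $G_X$. The quotient is abelian, because $G_X$ preserves three independent lines in $\C^3$. Hence $B_{G_X}$ has codimension $3$ in $G_X$, and
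$$m_\co=45-18=27 .$$

Let $F_1\subset\dots\subset F_6$ be the $B$-stable flag in a copy of $\C^6$. Then $F_a$ is orthogonal to $F_b$ when $a+b\le6$. The weights of our representation are distinct, so a $B$-stable subspace has the form $I=I_1\oplus I_2\oplus I_3$. Each summand has the form
$$\{\phi\mid\phi(e_j)\in F_{a_j}\text{ for }j=1,2,3\},\qquad a_1\le a_2\le a_3,$$
and has dimension $a_1+a_2+a_3$.

Suppose that $I$ contains a point of $\co$. Injectivity forces $a_j\ge j$ in each summand. The determinant of $\omega_1,\omega_2,\omega_3$ has a nonzero term, so after renumbering the summands,
$$\omega_1(e_1,e_2)\ne0,\qquad\omega_2(e_1,e_3)\ne0,\qquad\omega_3(e_2,e_3)\ne0 .$$
For $I_1$ this gives $a_1+a_2\ge7$, hence $a_3\ge4$ and $\dim I_1\ge11$. For $I_2$ it gives $a_1+a_3\ge7$, hence $\dim I_2\ge9$. For $I_3$ it gives $a_2+a_3\ge7$, hence $\dim I_3\ge8$. Therefore $\dim I\ge28>m_\co$.
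\end{eg}

\end{document}
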